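\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Sg}{\Sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Noncomplex Lefschetz fibrations of fixed genus]
{Simply connected and exotic noncomplex Lefschetz fibrations of fixed genus}
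\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$4$-manifolds, Lefschetz fibrations, Mapping class groups,
Seiberg--Witten invariants.}

\maketitle

\section{Introduction}

M. Korkmaz \cite{k}, extending the genus-$2$ examples of B. Ozbagci and
A. Stipsicz \cite{os}, showed that in every genus $g\geq2$ the total spaces of
Lefschetz fibrations over $S^2$ include infinitely many homeomorphism types
that have no complex structure for either orientation. Their fundamental groups
$\Z\oplus\Z_n$ both distinguish these manifolds and exclude the complex
structures. The later noncomplex families in \cite{ba,bk,hkm} also have
infinite fundamental group. Simply connected examples are due to R. Fintushel and
R. Stern \cite{fs1,fs2}: if $K$ is a fibered knot of genus $h$, then $E(n)_K$
has a Lefschetz fibration of genus $2h+n-1$, and it is usually not complex. For a
fixed fiber genus, these manifolds fall into finitely many homeomorphism types.

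In this paper, we show that for each fixed $g\geq3$ there are infinitely many
simply connected homeomorphism types of noncomplex genus-$g$ Lefschetz
fibrations, and that each of these types contains infinitely many of them. For
$g=2$ we obtain the same conclusion with finite cyclic fundamental groups.

\begin{theorem}\label{main}
\begin{enumerate}
\item[$(a)$] Let $g\geq3$ and $m\geq0$. The topological manifold
\[
(2g+2m-1)\,\CP\ \#\ (10g+8m-1)\,\CPb
\]
has infinitely many pairwise nondiffeomorphic smooth structures, each of which
admits a genus-$g$ Lefschetz fibration over $S^2$ and no complex structure with
either orientation.
\item[$(b)$] Let $p\geq2$. There are infinitely many pairwise homeomorphic,
pairwise nondiffeomorphic $4$-manifolds with fundamental group $\Z_p$, each of
which admits a genus-$2$ Lefschetz fibration over $S^2$ with $16$ singular
fibers and no complex structure with either orientation.
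\end{enumerate}
\end{theorem}

One may also ask for the homotopy type alone to exclude a complex structure. We
determine the genera in which this happens for infinitely many simply connected
manifolds.

\begin{theorem}\label{spin}
Let $g\geq2$. There are infinitely many pairwise nonhomeomorphic simply
connected $4$-manifolds that admit genus-$g$ Lefschetz fibrations over $S^2$ and
are not homotopy equivalent to any complex surface if and only if $g\geq3$.
\end{theorem}

Simply connected Lefschetz fibrations below the Noether line are constructed in
\cite{bks,ab}, with a genus that grows with $\chi_h$. In a fixed genus $g\geq3$,
A. \c{C}engel and Korkmaz \cite{ck} found arbitrarily large simply connected
fibrations that violate the slope inequality. This prevents the fibration from
being holomorphic, but does not decide whether the manifold is complex. S. Lee and
C. Serv\'an \cite{ls} gave infinite families of inequivalent fibrations on
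homeomorphic simply connected manifolds, leaving their diffeomorphism types open.
To our knowledge, no infinite family of homeomorphic but nondiffeomorphic
genus-$2$ Lefschetz fibrations over $S^2$ was known. We do not decide whether
Theorem~\ref{main}$(b)$ holds for $p=1$; see Remarks~\ref{rem}.

The proofs go as follows. Two involutions $\tau_1,\tau_2$ of a surface determine a
twisted fiber sum of two fibrations on blown-up ruled surfaces, of the kind used
in \cite{os,k,fs2}. We describe it as a Kummer-type quotient of $S^1$ times the
mapping torus of $\tau_1\tau_2$. Some of its Seiberg--Witten invariants then
count fixed points of $\tau_1\tau_2$, in the spirit of the work of E. Ionel and
T. Parker \cite{ip} on mapping tori. Conjugating $\tau_2$ by powers of a Dehn
twist makes these invariants unbounded. In genus $2$ we do this in the universal
cover.

To change the homeomorphism type we lengthen the monodromy by chain
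substitutions. The device that allows them to be repeated indefinitely comes
from \cite{bkm,dkp,bmv}, and the effect of repeated chain substitutions on the
slope was studied in \cite{ck}. The new point is that each substitution takes
place inside an auxiliary genus-$2$ fibration, and for this reason it preserves
the invariants that we have computed. In the last section, we apply the same
lengthening to spin fibrations and prove Theorem~\ref{spin} with the help of a
theorem of U. Persson, C. Peters and G. Xiao.

\section{Mapping class groups}\label{mcg}

Let $\Sg$ be a closed oriented surface of genus $g\geq2$. We write $t_a$ for the
right Dehn twist about $a$, use functional notation, and put
$x^y=yxy^{-1}$. A \emph{word} is a product of right Dehn twists, and $\sim$
denotes equivalence under Hurwitz moves. Any chosen letters of a word can be moved
to its beginning or to its end, at the cost of conjugating the remaining
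letters by the chosen ones. Lefschetz fibrations are assumed to be relatively
minimal, with one critical point in each singular fiber; see \cite{gs} for
background.

Let $a_1,\dots,a_{2r+1}$ be a chain of curves on $\Sg$ and put $t_i=t_{a_i}$. Let
$S$ be a regular neighborhood of the chain, let $d$ and $e$ be its boundary
components, and let $c$ be one of the $a_i$. The chain relation says that
\[
t_dt_e=(t_1\cdots t_{2r+1})^{2r+2}\sim T\,t_c^2,
\]
where $T$ is a word of length $4r^2+6r$. We call a word $\Phi$ a \emph{shift} if
it maps $d$ to $c$ and $c$ to $e$, up to isotopy. The conjugates of a shift by
powers of $t_c$ and $t_d$ are shifts.

\begin{lemma}\label{shift}
If $\Phi$ is a shift, then $t_c^2\,\Phi\sim t_dt_e\,\Phi'$, where $\Phi'$ is the
conjugate of $\Phi$ by $t_d^{-1}t_c$.
\end{lemma}

\begin{proof}
For any shift $\Psi$ we have
\[
t_c\Psi\sim\Psi t_d\sim t_d\Psi^{t_d^{-1}}
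\qquad\text{and}\qquad
t_c\Psi\sim\Psi^{t_c}t_c\sim t_e\Psi^{t_c}.
\]
Apply the second equivalence to $\Phi$ and then the first to $\Phi^{t_c}$.
\end{proof}

Hence, the words $t_c^2\Phi$ and $Tt_c^2\Phi'$ represent the same mapping class.
We call the passage from the first to the second a \emph{lengthening}. Since
$\Phi'$ is a shift, the operation can be repeated. In a Lefschetz fibration, each
lengthening adds $4r^2+6r$ to the Euler characteristic $\chi$, and it adds
$-2r(r+2)$ to the signature $\sigma$ by \cite{en}.

We also need a computation in twisted homology. Fix a nonzero class
$\alpha\in H^1(\Sg;\Z)$, and let $\hat\Sg$ be the associated $\Z$-cover, with deck
transformation $u$. On
$H=H_1(\hat\Sg)\otimes_{\Z[u^{\pm1}]}\Q(u)$ consider the pairing given on
$H_1(\hat\Sg)$ by
\[
\pair xy=\sum_j(x\cdot u^jy)\,u^j .
\]
With the bar denoting $u\mapsto u^{-1}$, this pairing is linear in $x$ and
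antilinear in $y$, and $\pair yx=-\overline{\pair xy}$. If $y$ is a closed curve with
$\alpha(y)=0$, we write $\hat y$ for the class of one of its lifts. The Laurent
polynomial $\pair{\hat y}{\hat z}$ takes the value $y\cdot z$ at $u=1$.

All our involutions preserve orientation and have fixed points. An involution
$\tau$ with $\tau^*\alpha=-\alpha$ lifts to an involution $\hat\tau$ with
$\hat\tau u=u^{-1}\hat\tau$. It satisfies
$\pair{\hat\tau x}{\hat\tau y}=\overline{\pair xy}$, and therefore
\begin{equation}\label{skew}
\pair{\hat\tau x}{x}=0\qquad\text{for all }x\in H.
\end{equation}
For two such involutions, $\hat\tau_1\hat\tau_2$ is linear. Its trace
$\Lambda_\alpha(\tau_1,\tau_2)$ on $H$ is a Laurent polynomial, well defined up to
a power of $u$. We write $\|\Lambda_\alpha(\tau_1,\tau_2)\|$ for the sum of the
absolute values of its coefficients.

\begin{lemma}\label{trace}
Let $y_i$ be disjoint simple closed curves with $\alpha(y_i)=0$, and let
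$\phi=\prod_i t_{y_i}$. If
$\sum_i\pair{\hat\tau_1\hat y_i}{\hat\tau_2\hat y_i}\neq0$, then
$\|\Lambda_\alpha(\tau_1,\phi^n\tau_2\phi^{-n})\|\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The map $\phi^n$ has a lift that acts on $H$ as $1\pm n\mathcal N$, where
$\mathcal Nx=\sum_i\pair x{\hat y_i}\hat y_i$. So the trace is a polynomial in $n$,
and the coefficient of $n$ is
$\pm\big(\tr(\hat\tau_1\mathcal N\hat\tau_2)-\tr(\hat\tau_1\hat\tau_2\mathcal N)\big)$.
Now
\[
\hat\tau_1\mathcal N\hat\tau_2\,x=\sum_i\pair x{\hat\tau_2\hat y_i}\,\hat\tau_1\hat y_i,
\qquad
\hat\tau_1\hat\tau_2\mathcal N x=\sum_i\pair x{\hat y_i}\,\hat\tau_1\hat\tau_2\hat y_i,
\]
and $\pair{\hat\tau_1\hat\tau_2\hat y_i}{\hat y_i}
=-\pair{\hat\tau_1\hat y_i}{\hat\tau_2\hat y_i}$. Hence, the coefficient is
$\pm2\sum_i\pair{\hat\tau_1\hat y_i}{\hat\tau_2\hat y_i}\neq0$.
\end{proof}

\section{Pairs of involutions}\label{kummer}

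Let $\tau_1$ and $\tau_2$ be involutions of $\Sg$ such that $\tau_i$ has $2k_i>0$
fixed points and $\Sg/\tau_i$ has genus $h_i\leq1$. Put $\psi=\tau_1\tau_2$ and
\[
M=\Sg\times\R\,/\,(x,t+1)\sim(\psi x,t),\qquad \iota(x,t)=(\tau_1x,-t).
\]
The involution $\iota$ of $M$ acts as $\tau_1$ on the fiber $t=0$ and as $\tau_2$
on the fiber $t=1/2$. Extend it to $N=\R/\Z\times M$ by
$\iota(\theta,q)=(-\theta,\iota q)$. The quotient $N/\iota$ has singular points of
type $\mathbb C^2/\pm1$. Let $X=X(\tau_1,\tau_2)$ be its resolution, with exceptional
$(-2)$-spheres $E_j$. The coordinates $(\theta,t)$ define a map
$X\to T^2/\pm1=S^2$ with regular fiber $F\cong\Sg$ and four singular fibers, two
for each $\tau_i$.

Near each singular fiber this map can be perturbed to a Lefschetz fibration.
Indeed, write $\Sg\to\Sg/\tau_i$ as $w^2=\beta$, where $\beta$ is a holomorphic
section of a line bundle of degree $2k_i$. Before resolving, a neighborhood of
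the singular fiber is given by $y^2=z\beta$, where $z$ is the coordinate on the
base. For a generic section $\beta'$, the smoothing
$y^2=z\beta+\varepsilon\beta'$ is diffeomorphic to the resolution. On it, $z$ has
one nondegenerate critical point for each of the $4k_i+2h_i-2$ critical points
of $\beta'/\beta$. When $\tau_i$ is hyperelliptic, the resulting word is the
familiar
\begin{equation}\label{hyp}
t_1\cdots t_{2g}\,t_{2g+1}^2\,t_{2g}\cdots t_1
\end{equation}
for a chain $a_1,\dots,a_{2g+1}$ of invariant curves (cf. \cite{gs,fs2}).

Cutting along $t=1/4$ exhibits $X$ as a fiber sum of the resolutions of the two
orbifolds $(\Sg\times S^2)/\Z_2$. These are ruled surfaces over $\Sg/\tau_i$ blown
up $4k_i$ times, and a fixed point of $\tau_i$ gives a section. Hence,
\begin{equation}\label{numbers}
\chi(X)=6(k_1+k_2),\qquad\sigma(X)=-4(k_1+k_2),
\end{equation}
and $\pi_1(X)$ is the quotient of $\pi_1(\Sg)$ by the kernels of the two maps
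$\pi_1(\Sg)\to\pi_1(\Sg/\tau_i)$.

For a simply connected $4$-manifold $U$ with $b_2^+>1$, we regard the
Seiberg--Witten invariant $\SW_U$ as a function on characteristic classes and put
\[
\|U\|=\sum_L|\SW_U(L)|.
\]
This is a diffeomorphism invariant. Suppose that $U$ is symplectic with canonical
class $K$. We use the following results of C. Taubes \cite{t}. First,
$\SW_U(\pm K)=\pm1$. Second, up to an overall sign, $\SW_U(2B-K)$ is the Gromov
invariant $\Gr(B)$. Third, if this number is nonzero, then $B^2=K\cdot B$, and for
every tame almost complex structure $J$ both $B$ and $K-B$ are represented by
$J$-holomorphic curves, which may be empty, reducible or multiply covered.

We identify $M$ with the image of $\{1/4\}\times M$ in $X$. It is the preimage of
a circle $\ell_0\subset S^2$. Let $K_M\in H^2(M;\Z)$ be minus the Euler class of
the tangent bundle along the fibers. For $\kappa\in H^2(M;\Q)$, let $\sw(\kappa)$
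be the sum of $\SW_X(L)$ over all $L$ that restrict to $\kappa$.

\begin{proposition}\label{count}
Suppose that $X=X(\tau_1,\tau_2)$ is simply connected and $b_2^+(X)>1$. Let
$\alpha\neq0$ satisfy $\tau_1^*\alpha=\tau_2^*\alpha=-\alpha$. Then
\[
\sum_\zeta\big|\sw(4\PD\zeta-K_M)\big|\ \geq\ \tfrac12\|\Lambda_\alpha(\tau_1,\tau_2)\|,
\]
where $\zeta$ runs over the classes in $H_1(M;\Z)/\mathrm{torsion}$ with
$\zeta\cdot\Sg=1$. In particular,
$\|X\|\geq\frac12\|\Lambda_\alpha(\tau_1,\tau_2)\|$.
\end{proposition}

\begin{proof}
Since $K_M$ is positive on $\Sg$, it is represented by a closed $2$-form $\eta$
that is positive on every fiber. By averaging, we may assume that $\eta$ is
$\iota$-invariant. Let $\xi$ be the vector field in the kernel of $\eta$ with
$dt(\xi)=1$. It is reversed by $\iota$. We identify the fibers by the flow of
$\xi$. This conjugates $\tau_2$ by a map isotopic to the identity, and $\psi$
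becomes the return map.

By adding a small invariant exact form to $\eta$, we can conjugate $\tau_2$ by any
small Hamiltonian diffeomorphism. So we may assume that
\[
\tau_2(\Fix\tau_1)\cap\Fix\tau_1=\emptyset=\tau_1(\Fix\tau_2)\cap\Fix\tau_2 .
\]
This says that no closed orbit of period at most $2$ contains a fixed point of
$\iota$. An invariant closed orbit is reflected by $\iota$, so it does contain a
fixed point. Thus every closed orbit of period at most $2$ is disjoint from its
image. A further invariant perturbation therefore makes every fixed point $x$ of
$\psi$ nondegenerate. We denote the orbit of $x$ by $o_x$ and put
$\ind(x)=\operatorname{sign}\det(1-d\psi_x)$.

Give $N$ the symplectic form $\eta+d\theta\wedge dt$. Choose a compatible,
$\iota$-invariant, $\theta$-independent almost complex structure $J$ that preserves
the tangent planes of the fibers and satisfies $J\partial_\theta=\xi$. Near the
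fixed points of $\iota$, we take $J$ to be standard in equivariant Darboux
coordinates on the fiber, extended by the flow. Resolving holomorphically, we get
a structure $J$ on $X$, compatible with a symplectic form that is modified only
near the $E_j$.

The resolution is crepant, and the canonical class of $N$ is $[\eta]$. Hence, the
canonical class $K$ of $X$ satisfies $K^2=0$. Moreover, if $C\subset X$ is a
$J$-holomorphic curve and $\tilde C\subset N$ is the preimage of its image in
$N/\iota$, then
\[
K\cdot C=\frac12\int_{\tilde C}\eta\ \geq0 .
\]
Equality holds only if every component of $\tilde C$ is the product of $\R/\Z$
with a closed orbit. If $2B-K$ is a basic class, then $K\cdot B\geq0$ and
$K\cdot(K-B)\geq0$, so that $B^2=K\cdot B=0$.

Now let $B$ be any class with $B^2=K\cdot B=0$ and $B\cdot F=2$, and let $C$ be a
$J$-holomorphic curve in this class. Then $\tilde C$ is the product of $\R/\Z$
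with an $\iota$-invariant collection of closed orbits of total period $2$. By the
choice of $\eta$, this collection is $o_x\cup o_{\tau_1x}$ for some
$x\in\Fix\psi$. Its image is an embedded torus $T_x=T_{\tau_1x}$ of square zero
that misses the $E_j$. So $C=T_x+\sum m_jE_j$, and $B^2=0$ forces all $m_j$ to
vanish.

A neighborhood of $T_x$ is a neighborhood of $\R/\Z\times o_x$ in $N$. There the
normal Cauchy--Riemann operator is $\partial_\theta+\mathcal A$, where $\mathcal A$
is the self-adjoint operator on $o_x$ given by the linearized flow. It is
invertible because $x$ is nondegenerate, and the sign that Taubes assigns to the
torus is $\ind(x)$ (cf. \cite{ip}). By Gromov compactness and the implicit
function theorem, the curves in the class $B$ for a generic structure near $J$
are exactly the small deformations of the tori $T_x$ in that class. Since
$\ind(\tau_1x)=\ind(x)$, we get
\[
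\Gr(B)=\frac12\sum_{[T_x]=B}\ind(x).
\]

The torus $T_x$ meets $M$ in $o_x\cup o_{\tau_1x}$. As $b_1(X)=0$, the involution
$\iota$ acts as $-1$ on $H_1(M;\Q)$. It also reverses the orbits, so $o_x$ and
$o_{\tau_1x}$ are rationally homologous. Hence, $2[T_x]-K$ restricts to
$4\PD[o_x]-K_M$, and
\[
\big|\sw(4\PD\zeta-K_M)\big|=\frac12\Big|\sum_{[o_x]=\zeta}\ind(x)\Big| .
\]

Finally, the lift $\hat\tau_1\hat\tau_2$ determines an extension of $\alpha$ to $M$.
The groups $H_0(\hat\Sg)$ and $H_2(\hat\Sg)$ vanish after tensoring with $\Q(u)$.
So the twisted Lefschetz formula gives, for one choice of the sign,
\[
\sum_x\ind(x)\,u^{\pm\alpha(o_x)}=-\Lambda_\alpha(\tau_1,\tau_2).
\]
The proposition follows.
\end{proof}

\section{Lengthening and Seiberg--Witten invariants}\label{long}

We begin with a fact about genus $2$.

\begin{lemma}\label{gen2}
Let $Z\to S^2$ be a genus-$2$ Lefschetz fibration with fiber $F$, where $Z$ is
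simply connected and $b_2^+(Z)>1$. Then $K$ is the only basic class $L$ with
$L\cdot F=2$. If $Z$ is minimal, then $\pm K$ are the only basic classes.
\end{lemma}

\begin{proof}
Let $2B-K$ be a basic class, and choose a tame $J$ for which the fibration is
holomorphic. Then $0\leq B\cdot F\leq2$. If $B\cdot F=0$, then $B$ is a sum of
components of fibers. Since $B^2\leq0$ and $K$ is positive on every component,
$B^2=K\cdot B$ forces $B=0$. By symmetry, $B\cdot F=2$ forces $B=K$.

If $B\cdot F=1$, then $B=C+D$, where $C$ is a section and $D$ is a sum of
components of fibers. We have
\[
0=B^2-K\cdot B=2C^2+2+(2C\cdot D+D^2-K\cdot D).
\]
Irreducible fibers contribute $0$ to the last bracket. A summand $iF_1+jF_2$ of
$D$ in a reducible fiber, where $C\cdot F_1=1$, contributes
$(i-j)-(i-j)^2\leq0$. Hence, $C^2\geq-1$. Sections have negative square
\cite{sm}, so $C$ is an exceptional sphere.
\end{proof}

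For the rest of this section, $g\geq3$ and $\tau_1$ is hyperelliptic, with the
chain of \eqref{hyp}. We use the notation of Section~\ref{mcg} with $r=1$,
$c=a_3$ and $S$ invariant under $\tau_1$. We assume that $\Sg/\tau_2$ is a torus and
that \emph{$\tau_2$ interchanges $c$ and $d$}. Orient $d$ and $e$ as the boundary of
$S$, and orient $c$ as $\tau_2(d)$. Since $\tau_1(d)=e$ and $\tau_1(c)=-c$, we have
\begin{equation}\label{orient}
\psi(d)=-c,\qquad\psi(c)=e .
\end{equation}

The circle $\ell_0$ bounds two discs, each containing one of the original
singular values for $\tau_1$ and one for $\tau_2$. Let $D_0$ be the disc with
boundary monodromy $\psi$. Its word contains $t_c$ twice, so it is equivalent to
$t_c^2\Phi_0$, where $\Phi_0$ is a shift. Let $X_0=X(\tau_1,\tau_2)$, and let $X_m$
be the result of $m$ lengthenings. The word of $X_m$ over $D_0$ is
$T^mt_c^2\Phi_m$. The fibration outside $D_0$ is unchanged, and so is $M$.

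\begin{lemma}\label{homeo}
The manifold $X_m$ contains a sphere of square $-2$, and it is homeomorphic to
$(2g+2m-1)\CP\#(10g+8m-1)\CPb$.
\end{lemma}

\begin{proof}
The part outside $D_0$ contains some of the spheres $E_j$. It also has all the
$a_i$ as vanishing cycles, so $X_m$ is simply connected. Since $k_1=g+1$ and
$k_2=g-1$, we have $\chi(X_m)=12g+10m$ and $\sigma(X_m)=-8g-6m$.

A spin structure would give a quadratic form $q$ on $H_1(\Sg;\Z_2)$ that equals
$1$ on all vanishing cycles \cite{st}. By Lemma~\ref{shift}, $d$ is a vanishing
cycle. But $a_1$, $a_3$ and $d$ bound a pair of pants, so $q(d)=q(a_1)+q(a_3)=0$.
Hence, $X_m$ is not spin, and Freedman's theorem applies.
\end{proof}

We will use the product formula of J. Morgan, Z. Szab\'o and Taubes
\cite[Theorem 3.1]{mst} in the following summed form. Let $U$ and $Z$ be simply
connected symplectic $4$-manifolds with $b_2^+>1$, each containing a smoothly
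embedded, homologically essential genus-$2$ surface $G$ of square zero. Let
$M\subset U\setminus G$ and $\kappa\in H^2(M;\Q)$. For $W=U$ or $W=U\#_GZ$, let
$w(W)$ be the sum of $\SW_W(L)$ over the classes of formal dimension zero with
$L|_M=\kappa$ and $L\cdot G=2$. Then
\begin{equation}\label{product}
w(U\#_GZ)=\pm\,w(U)\sum_{L\cdot G=2}\SW_Z(L).
\end{equation}
By conjugation symmetry, the same holds with $-2$ in place of $2$.

\begin{proposition}\label{persist}
For every $m\geq0$ and every $\alpha\neq0$ with $\tau_2^*\alpha=-\alpha$, we have
$\|X_m\|\geq\frac12\|\Lambda_\alpha(\tau_1,\tau_2)\|$.
\end{proposition}

\begin{proof}
Let $\ell$ be a based loop of regular values whose monodromy is $\psi$ times a
product of powers of $t_c$, $t_d$ and $t_e$. Transporting $d$ twice along $\ell$
sweeps out an annulus $A$, which ends at $-e$ by \eqref{orient}. Let $G(\ell)$ be
the class of the closed oriented surface $S\cup A$. The vertical tangent bundle
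has a nowhere zero section over $A$ that is tangent to $\partial S$, so
\begin{equation}\label{KG}
K\cdot G(\ell)=-\chi(S)=2 .
\end{equation}

In $X_j$, let $\ell_j$ be the loop enclosing the subword $t_c^2\Phi_j$. By
Lemma~\ref{shift}, this subword is equivalent to $t_dt_e\Phi_{j+1}$. Let $D$ be a
disc containing the critical values of $t_dt_e$, and let $\ell_j'$ enclose
$\Phi_{j+1}$. The annuli for $\ell_j$ and $\ell_j'$ differ by tori
$y\times\partial D$ with $y\in\{c,d,e\}$. These bound solid tori, because $y$ can
be made disjoint from the vanishing cycles over $D$. The same argument applies to
the subword $t_c^2\Phi_{j+1}$ of $X_{j+1}$. Thus
\begin{equation}\label{same}
G(\ell_j)=G(\ell_j')\ \text{ in }X_j,\qquad
G(\ell_j')=G(\ell_{j+1})\ \text{ in }X_{j+1}.
\end{equation}

Next, we represent $G(\ell_j')$ by an embedded surface. Take an immersed circle
$\lambda$ that runs twice around $\ell_j'$, starts at a regular value in $D$, and
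has a single double point, just after it first leaves $D$. Let $G$ consist of
$S$ in the initial fiber and of the annulus $A$ over $\lambda$. Over $D$ we keep
the interior of $A$ outside $S$. The two circles of $A$ over the double point are
parallel to $d$ and $c$, so they can be taken disjoint. Hence, $G$ is an embedded
surface of genus $2$. A parallel copy of $\lambda$ meets $\lambda$ only near the
double point, so it gives a disjoint copy of $G$. Therefore, $G^2=0$.

The fibration over $D$ is the union of $(\Sg\setminus S)\times D$ and a Lefschetz
fibration with fiber $S$ and word $t_dt_e$. Since $G^2=0$, the product framing
along $\partial S$ extends over $A$. We can therefore attach a neighborhood
$A\times D$ of $A$ to the fibration with fiber $S$. The result is a submanifold
$R\subset X_j$, disjoint from $M$, which is a Lefschetz fibration over $D$ with
closed fiber $G$ and word $t_dt_e$. The manifold $X_{j+1}$ is obtained by
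replacing $R$ with the fibration $R'$ that has fiber $G$ and word
$(t_1t_2t_3)^4$.

On $G$, the curves $d$ and $e$ are isotopic, and they extend $a_1,a_2,a_3$ to a
maximal chain as its fifth curve. Write the fourth power of the genus-$2$ word
\eqref{hyp} as $t_dt_eP$. Let $Z$ and $Z'$ be the genus-$2$ fibrations over $S^2$
with words $t_dt_eP$ and $(t_1t_2t_3)^4P$. Both are simply connected and have
$b_2^+>1$. The fiber sums $R'\#_GZ$ and $R\#_GZ'$ have the words
\[
(t_1t_2t_3)^4\,t_dt_e\,P\qquad\text{and}\qquad t_dt_e\,(t_1t_2t_3)^4\,P ,
\]
which are Hurwitz equivalent. Hence, there is a diffeomorphism
\begin{equation}\label{swap}
X_{j+1}\#_GZ\cong X_j\#_GZ'
\end{equation}
that is the identity on $X_j\setminus R$.

Now let $\kappa=4\PD\zeta-K_M$ be as in Proposition~\ref{count}, with
$\sw(\kappa)\neq0$. By \eqref{KG}, $\kappa\cdot G(\ell_0)\equiv2\pmod4$. By the
adjunction inequality, it follows that $\kappa\cdot G(\ell_0)=\pm2$. Let
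$w_j(\kappa)$ be the sum of $\SW_{X_j}(L)$ over the classes with $L|_M=\kappa$ and
$L\cdot G(\ell_j)=\kappa\cdot G(\ell_0)$. Then $w_0(\kappa)=\sw(\kappa)$. Apply
\eqref{product} to both sides of \eqref{swap}. By Lemma~\ref{gen2} and
\eqref{same}, we get $w_{j+1}(\kappa)=\pm w_j(\kappa)$. Different $\kappa$ involve
different classes $L$, so $\|X_m\|\geq\sum_\kappa|\sw(\kappa)|$.
Proposition~\ref{count} finishes the proof.
\end{proof}

\section{Noncomplex genus-$g$ Lefschetz fibrations}\label{proof}

In this section, we prove Theorem~\ref{main}. Complex structures are excluded by
the following lemma.

\begin{lemma}\label{complex}
Let $U$ be a simply connected $4$-manifold with a genus-$g$ Lefschetz fibration
over $S^2$, where $g\geq2$. Suppose that $b_2^\pm(U)>1$, that $c_1^2(U)\geq0$, and
that $U$ contains a sphere of square $-2$. If $\|U\|>(2g-1)2^{b_2(U)}$, then $U$ has
no complex structure with either orientation.
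\end{lemma}

\begin{proof}
A simply connected complex surface is K\"ahler, so its Seiberg--Witten invariant
is nonzero if $b_2^+>1$. With the orientation reversed, $U$ contains a sphere of
positive square, so its invariant vanishes.

Suppose that $U$ is complex with the given orientation. Then it is either a
blow-up of a minimal surface of general type or a minimal elliptic surface. The
invariants of these surfaces are known (see \cite{gs}). In the first case,
$\|U\|=2^{k+1}\leq2^{b_2(U)}$, where $k$ is the number of blow-ups. In the second
case, the basic classes are multiples of one class, and the values of $\SW_U$ are,
up to sign, binomial coefficients of size at most $2^{\chi_h-2}$. Since
$K\cdot F\neq0$, different basic classes take different values on $F$. These
values are even and at most $2g-2$ in absolute value, so there are at most $2g-1$
basic classes. Both cases contradict the hypothesis.
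\end{proof}

\subsection{The case $g\geq3$}
Let $\tau_1$, $c$ and $d$ be as in Section~\ref{long}. The curve $a_4$ meets each
of $c$ and $d$ once. A regular neighborhood of $c\cup a_4\cup d$ is a torus with
two holes, and its complement is connected of genus $g-2\geq1$. The curves $c$
and $d$ cut the neighborhood into two pairs of pants $P_1$ and $P_2$. The third
boundary component of $P_1$ is $a_1$; let $\delta$ be that of $P_2$. Let $s$ be the
boundary of an invariant regular neighborhood of $c\cup a_4$. Then $s$, $a_1$ and
$\delta$ bound a pair of pants. The involution $\tau_1$ preserves the orientation
of $s$ and reverses that of $a_1$.

Choose a nonseparating simple closed curve $\gamma$ in $\Sg\setminus P_2$ that meets
$P_1$ in a single arc, which has both ends on $a_1$ and separates $c$ from $d$. Let
$P_3\subset\Sg\setminus P_2$ be a pair of pants bounded by $\delta$, $\gamma$ and a
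third curve $\gamma'$. The complement of $P_2\cup P_3$ is connected, has genus
$g-3$, and is bounded by $c,d,\gamma,\gamma'$.

Define $\tau_2$ to interchange $c$ with $d$ and $\gamma$ with $\gamma'$, as follows.
On each of $P_2$ and $P_3$ it is a rotation with one fixed point. On the
complement it is a hyperelliptic involution with $2g-4$ fixed points. Each of the
two pieces $P_2\cup P_3$ and its complement has an annulus as its quotient, so
$\Sg/\tau_2$ is a torus.

In this paragraph and the next, orient $c,d,\gamma,\gamma'$ as the boundary of
$P_2\cup P_3$. Choose $\alpha_0\in H^1(\Sg;\Z)$ with $\alpha_0(c)=1$, $\alpha_0(d)=-1$
and $\alpha_0(\gamma)=0$. Then $\alpha_0(\gamma')=0$. The class
$\alpha=\alpha_0-\tau_2^*\alpha_0$ is reversed by $\tau_1$ and by $\tau_2$. It
satisfies $\alpha(c)=2$, and it vanishes on $\gamma,\gamma',\delta,a_1$ and $s$.

We claim that $\pair{\hat\tau_1\hat\gamma}{\hat\tau_2\hat\gamma}\neq0$. Write $\doteq$
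for equality up to a factor $\pm u^j$. The pair of pants $P_3$ lifts to
$\hat\Sg$, and $\hat\tau_2\hat\gamma$ is a lift of $\gamma'$. By \eqref{skew},
\[
\pair{\hat\tau_1\hat\gamma}{\hat\tau_2\hat\gamma}
\doteq\pair{\hat\tau_1\hat\gamma}{\hat\delta}
=\overline{\pair{\hat\gamma}{\hat\tau_1\hat\delta}} .
\]
The pair of pants bounded by $\delta,a_1,s$ also lifts. So, for suitable lifts and
orientations, $\hat\delta=\hat a_1+\hat s$ and
$\hat\tau_1\hat\delta=-u^i\hat a_1+u^j\hat s$ for some $i$ and $j$. Since $\gamma$ is
disjoint from $\delta$, we have
$\pair{\hat\gamma}{\hat s}=-\pair{\hat\gamma}{\hat a_1}$. Hence,
\[
\pair{\hat\gamma}{\hat\tau_1\hat\delta}=-(u^{-i}+u^{-j})\,\pair{\hat\gamma}{\hat a_1}.
\]
The curves $\gamma$ and $a_1$ meet in two points of opposite signs, and the arc
$\gamma\cap P_1$ together with an arc of $a_1$ is homologous to $\pm c$. Therefore,
$\pair{\hat\gamma}{\hat a_1}\doteq1-u^2$. This proves the claim.

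\begin{proof}[Proof of Theorem~\ref{main}$(a)$]
Since $\gamma$ is disjoint from $c\cup d$, the involution
$\tau_{2,n}=t_\gamma^n\tau_2t_\gamma^{-n}$ interchanges $c$ and $d$. Let $X_{m,n}$ be
obtained from $X(\tau_1,\tau_{2,n})$ by $m$ lengthenings. It admits a genus-$g$
Lefschetz fibration, and by Lemma~\ref{homeo} it has the required homeomorphism
type. By the claim, Lemma~\ref{trace} and Proposition~\ref{persist},
$\|X_{m,n}\|\to\infty$ as $n\to\infty$. The signature is nonzero, so every
diffeomorphism between these manifolds preserves orientation. Hence, infinitely
many of them are pairwise nondiffeomorphic. Since $c_1^2(X_{m,n})=2m$,
Lemma~\ref{complex} applies for all large $n$.
\end{proof}

\subsection{The case $g=2$}
Let $\tau_1$ be the involution with two fixed points that interchanges the two
handles. In symplectic coordinates on the handles, it acts on
$H_1(\Sg)=\Z^2\oplus\Z^2$ by $(x,y)\mapsto(y,x)$. Let $\{a,b\}$ be the standard
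basis of $\Z^2$, with $a\cdot b=1$. Choose a diffeomorphism $\varphi$ acting as
$Q\oplus I$, where
\[
Q=\begin{pmatrix}1+p&p\\1&1\end{pmatrix},
\]
and put $\tau_2=\varphi\tau_1\varphi^{-1}$. Then $\tau_2(x,y)=(Qy,Q^{-1}x)$. By
Section~\ref{kummer}, the fundamental group of $X(\tau_1,\tau_2)$ is the quotient of
$H_1(\Sg)$ by all $(x,-x)$ and all $(Qx,-x)$. This is $\Z^2/(Q-I)\Z^2\cong\Z_p$, and
the quotient map $\rho$ sends $(x,y)$ to the first coordinate of $x+y$ modulo $p$.

Choose simple closed curves $v$ and $v'$ meeting once, in the classes $(b,0)$ and
$(a,-a)$. Let $V$ be a regular neighborhood of $v\cup v'$, and let $s=\partial V$.
Put
\[
\tau_{2,n}=t_s^n\tau_2t_s^{-n},\qquad Y_n=X(\tau_1,\tau_{2,n}).
\]
Since $s$ is separating, $\pi_1(Y_n)\cong\Z_p$ for all $n$. The manifold $Y_n$ is a
fiber sum of two copies of Matsumoto's fibration \cite{ym}. It has $16$ singular
fibers, and $\chi(Y_n)=12$ and $\sigma(Y_n)=-8$.

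Let $\pi:\tilde\Sg\to\Sg$ be the $p$-fold cover defined by $\rho$. It is pulled back
from a cover of the torus $\Sg/\tau_i$. So $\tau_i$ has a lift $\tilde\tau_i$ that
commutes with the deck group and fixes all $2p$ points over $\Fix\tau_i$, and
$\tilde\Sg/\tilde\tau_i$ is a torus. Since $\rho(v)=\rho(v')=0$, the surface $V$ lifts
to disjoint copies $V_0,\dots,V_{p-1}$, which contain the lifts $s_j,v_j,v_j'$. The
corresponding lift of $\tau_{2,n}$ is
$\tilde\tau_{2,n}=\phi^n\tilde\tau_2\phi^{-n}$, where $\phi=\prod_jt_{s_j}$. The deck
group acts freely on $\tilde Y_n=X(\tilde\tau_1,\tilde\tau_{2,n})$, with quotient
$Y_n$. Hence, $\tilde Y_n$ is the universal cover of $Y_n$. By \eqref{numbers}, it has
$c_1^2=0$ and $b_2^+=2p-1>1$.

The class $z_i=v_j+\tilde\tau_iv_j$ is the transfer of the image of $v_j$ in the
torus $\tilde\Sg/\tilde\tau_i$. The deck group acts trivially on the homology of this
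torus. So $z_i$ is deck invariant and does not depend on $j$. It follows that the
class $\alpha\in H^1(\tilde\Sg;\Z)$ dual to $v_0-v_1$ is reversed by both
$\tilde\tau_i$. Also, $v_j\cdot\tilde\tau_iv_j=0$, because $\tilde\tau_i$ is an
involution that preserves the intersection form. Hence,
\begin{equation}\label{one}
\tilde\tau_1v_j\cdot\tilde\tau_2v_j=z_1\cdot z_2=\frac1p\,\pi_*z_1\cdot\pi_*z_2
=\frac1p\,(b,b)\cdot(b,Q^{-1}b)=1 .
\end{equation}

We now work in the $\Z$-cover of $\tilde\Sg$ given by $\alpha$, and write
$\hat\tau_i$ for a lift of $\tilde\tau_i$. For $j\geq2$, the class $\alpha$ vanishes
on $V_j$, so $\hat s_j=0$. For $j=0,1$, the curve $s_j$ is the commutator of $v_j$
and $v_j'$, with $\alpha(v_j)=0$ and $\alpha(v_j')=\pm1$. So
$\hat s_j\doteq(1-u)\hat v_j$. Therefore,
\[
\sum_j\pair{\hat\tau_1\hat s_j}{\hat\tau_2\hat s_j}
=(1-u)(1-u^{-1})\sum_{j=0,1}\pair{\hat\tau_1\hat v_j}{\hat\tau_2\hat v_j}.
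\]
By \eqref{one}, the last sum takes the value $2$ at $u=1$. Hence, the left side is
nonzero.

\begin{proof}[Proof of Theorem~\ref{main}$(b)$]
By Lemma~\ref{trace} and Proposition~\ref{count}, $\|\tilde Y_n\|\to\infty$. So
infinitely many $Y_n$ are pairwise nondiffeomorphic. A complex structure on $Y_n$
would lift to $\tilde Y_n$, and Lemma~\ref{complex} excludes this for large $n$. By
I. Hambleton and M. Kreck \cite{hk}, closed oriented $4$-manifolds with a given
finite fundamental group and a given Euler characteristic fall into finitely
many homeomorphism types. Thus one type contains infinitely many pairwise
nondiffeomorphic, noncomplex $Y_n$.
\end{proof}

\section{Homotopy types without complex surfaces}\label{homotopy}

In this section, we prove Theorem~\ref{spin}. Recall that $c_1^2=2\chi+3\sigma$ and
$\chi_h=(\chi+\sigma)/4$.

\subsection{The case $g\geq3$}
The obstruction that we use is the following.

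\begin{theorem}[\cite{ppx}]\label{ppx}
Let $U$ be a simply connected spin surface of general type with
$2\chi_h-6\leq c_1^2<3(\chi_h-5)$. Then $c_1^2=2(\chi_h-3)$ or
$c_1^2=\frac83(\chi_h-4)$.
\end{theorem}

The second equation is equivalent to $4\chi+7\sigma+32=0$. We use the notation of
Section~\ref{mcg} with $r=2$. We first choose a word $W$ equal to the identity, a
quadratic form $q$ on $H_1(\Sg;\Z_2)$, and a shift $\Phi$. Note that if a curve $x$
meets each of two disjoint curves $y$ and $z$ once, then $t_xt_yt_zt_x$ interchanges
$y$ and $z$.

If $g\geq4$, extend the chain to $a_1,\dots,a_{2g}$ and let
$W=(t_1\cdots t_{2g})^{4g+2}$. Put $c=a_1$ and $x=t_2t_3t_4t_5(a_6)$. The curve $x$
meets each of $c$ and $d$ once. The curve $a_6$ meets each of $d$ and $e$ once and
misses $c$. Hence,
\[
\Phi=(t_6t_dt_et_6)(t_xt_ct_dt_x)
\]
is a shift.

If $g=3$, put $c=a_3$ and let $x$ be a curve that meets $a_3$ once and misses the
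other four curves of the chain. The six curves form a configuration of type
$E_6$, so $W=(t_1\cdots t_5t_x)^{12}$ is the identity \cite{mm}. Here $d$ and $e$ are
isotopic, and $x$ meets $d$ once. Hence, $\Phi=t_xt_ct_dt_x$ is a shift.

In both cases, the curves of $W$ normally generate $\pi_1(\Sg)$ and form a basis of
$H_1(\Sg;\Z_2)$. Let $q$ be the quadratic form that equals $1$ on this basis. Twists
about curves with $q=1$ preserve $q$, and $q(d)=q(e)=q(a_1+a_3+a_5)=1$. So all
letters of $\Phi$ and $T$ have $q=1$.

Let $\nu$ be the length of $W$, and let $\sigma_W$ be the signature of its
fibration. Then
\begin{equation}\label{nonzero}
4\nu+7\sigma_W\neq0 .
\end{equation}
For $g=3$ this holds because $\nu=72$ is not divisible by $7$. For $g\geq4$, Endo's
formula \cite{e} gives $\sigma_W=-\frac{g+1}{2g+1}\nu$, so the left side is
$\frac{g-3}{2g+1}\nu$.

Each of the at most ten curves in $t_c^2\Phi$ is joined to $c$ by a sequence of
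curves with $q=1$ in which consecutive curves meet once. It is therefore the
image of $c$ under a map preserving $q$, and it occurs in the conjugate of $W$ by
that map. Multiply these conjugates together and move the chosen letters to the
front. Then append further copies of $W$. For every $k\geq11$ we obtain a relation
\[
t_c^2\,\Phi\,\Psi\,W=1
\]
in which all letters have $q=1$, and whose fibration is a fiber sum of $k$ copies
of that of $W$. Lengthen it $m$ times, and let $U_m$ be the untwisted fiber sum of
the result with itself.

Since $W$ remains a subword, $U_m$ is simply connected. All vanishing cycles still
have $q=1$. So, in each of the two summands, the complement of a regular fiber has
a spin structure that restricts to $q$ on the fibers \cite{st}. These two
structures agree on the common boundary $\Sg\times S^1$. Hence, $U_m$ is spin. We have
\[
\chi(U_m)=4-4g+2k\nu+56m,\qquad\sigma(U_m)=2k\sigma_W-32m .
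\]
Thus
\[
4\chi+7\sigma+32=48-16g+2k(4\nu+7\sigma_W)
\]
does not depend on $m$. By \eqref{nonzero}, we can fix $k$ so that this number is
nonzero.

As $m\to\infty$, the ratio $c_1^2/\chi_h$ tends to $8/3$. For large $m$, we therefore
have $2\chi_h-6<c_1^2<3(\chi_h-5)$. A complex surface with the oriented homotopy
type of $U_m$ would be simply connected, spin and of general type, contradicting
Theorem~\ref{ppx}. With the orientation reversed, $c_1^2/c_2$ tends to $208/56>3$,
which contradicts the Bogomolov--Miyaoka--Yau inequality. The $U_m$ have different
Euler characteristics, so this proves Theorem~\ref{spin} for $g\geq3$.

\subsection{The case $g=2$}
Let $U$ be simply connected and admit a genus-$2$ Lefschetz fibration over $S^2$
with $\nu$ nonseparating and $\mu$ separating vanishing cycles. By Matsumoto's
formula $\sigma=-(3\nu+\mu)/5$ \cite{ym}, we have
\[
\nu+2\mu=10(\chi_h+1),\qquad c_1^2=2\chi_h-6+\mu,\qquad b_2^-=8\chi_h+5-\mu .
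\]
In particular, only finitely many homeomorphism types occur for each value of
$\chi_h$. It remains to show that $U$ is homeomorphic to a complex surface when
$\chi_h$ is large.

The reducible fibers contain $\mu$ disjoint tori of square $-1$, all orthogonal to
the fiber class. Hence, $b_2^-\geq\mu+1$, which gives $c_1^2\leq6\chi_h-4$. By a
theorem of Persson \cite{p}, for every large $\chi_h$ there is a simply connected
complex surface with $c_1^2=6\chi_h$. If $U$ is not spin, then it is homeomorphic to
a blow-up of this surface.

If $U$ is spin, then $\mu=0$, and $\nu=80k$ for some $k\geq1$ by Rokhlin's theorem.
The fibration with word $(t_1t_2t_3t_4)^{10}$ is holomorphic (see \cite{gs}). So is
its pullback under a branched cover $S^2\to S^2$ of degree $2k$, whose word is
$(t_1t_2t_3t_4)^{20k}$. By the argument used for $U_m$, this surface is simply
connected and spin. It has the Euler characteristic and the signature of $U$, so
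it is homeomorphic to $U$. This completes the proof of Theorem~\ref{spin}.\qed

\begin{remarks}\label{rem}
(1) The manifolds of Theorem~\ref{main}$(a)$ satisfy $c_1^2=2\chi_h-2g$. They lie on
the Noether line for $g=3$ and below it for $g\geq4$.

(2) We leave open whether there are infinitely many pairwise nondiffeomorphic
simply connected noncomplex $4$-manifolds with genus-$2$ Lefschetz fibrations over
$S^2$. The two obstructions of this paper are of little use there. All but finitely
many homeomorphism types of such fibrations contain a complex surface. Moreover,
by Lemma~\ref{gen2}, a minimal one with $b_2^+>1$ has only the basic classes $\pm K$,
as does a minimal surface of general type. This is why the proof of
Theorem~\ref{main}$(b)$ passes to a cover.
\end{remarks}

\end{document}
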